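\documentclass[11pt,twoside]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{rmk}[defn]{Remark}

\theoremstyle{plain}
\newtheorem{thm}[defn]{Theorem}
\newtheorem{conj}[defn]{Conjecture}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\TT}{\mathcal{T}}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Coh}{Coh}

\begin{document}

\title[Schmidt's Counterexample without Walls]{Schmidt's Counterexample to the Generalized Bogomolov-Gieseker Inequality without Walls}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove directly from the definition of tilt stability that Schmidt's line bundle on the blow up of $\P^3$ at a point violates the inequality conjectured by Bayer, Macr\`i and Toda.
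\end{abstract}

\maketitle

\section{Introduction}

The traditional route to Bridgeland stability conditions \cite{Bri07} on a threefold passes through a weaker notion called tilt stability. It requires an upper bound on the third Chern character of tilt stable objects, and Bayer, Macr\`i and Toda conjectured such a bound in \cite{BMT14}. Their inequality holds on $\P^3$ \cite{Mac14}, more generally on Fano threefolds of Picard rank one \cite{Li19}, and on abelian threefolds \cite{MP16, BMS16}.

Schmidt showed in \cite{Sch17} that it fails for the pullback of $\OO_{\P^3}(1)$ to the blow up of $\P^3$ at a point. Further counterexamples, given by structure sheaves of divisors, are due to Koseki \cite{Kos18} and to Martinez and Schmidt \cite{MS19}. Corrected inequalities were obtained for Fano threefolds in \cite{BMSZ17, Piy17}, and recently for all smooth projective threefolds in \cite{LLPZ26}.

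The work in such a counterexample lies in proving stability at a point $(\alpha, \beta)$ where the inequality fails. The arguments in \cite{Sch17} and \cite{MS19} start from stability for $\alpha \gg 0$, invoke the structure theorem for walls, and then bound the largest wall. Sun's general criteria for the tilt stability of sheaves \cite{Sun19} also rest on an analysis of walls.

This note proves Schmidt's theorem without any of these three steps. His line bundle has degree $4$ and the threefold has degree $7$. At $\beta = 3/7$ the denominator of the tilt slope is therefore integer valued, and it equals $1$ on the line bundle. This forces stability for every $\alpha > 0$, while the inequality fails for $\alpha = 1/7$. Deducing stability from a minimal denominator is a standard idea, see \cite[Section 7.2]{BMT14}. Schmidt himself uses it along $\beta = 1/2$, a line that just misses the region where the inequality fails. The only new observation here is that it also applies along $\beta = 3/7$, which runs through that region.

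\section{Preliminaries}

All we need is the definition of tilt stability from \cite{BMT14}. Fix a smooth complex projective threefold $X$ with an ample divisor $H$, and real numbers $\alpha > 0$ and $\beta$. The slope of a nonzero coherent sheaf is $\mu = (H^2 \cdot \ch_1)/(H^3 \cdot \ch_0)$, with $\mu = +\infty$ for torsion sheaves. Set
\begin{align*}
\TT_{\beta} &= \{A \in \Coh(X) : \mu(G) > \beta \text{ for every nonzero quotient $G$ of $A$}\}, \\
\FF_{\beta} &= \{A \in \Coh(X) : \mu(F) \leq \beta \text{ for every nonzero subsheaf $F$ of $A$}\}.
\end{align*}
The abelian category $\Coh^{\beta}(X)$ consists of those $A \in D^b(X)$ with $\HH^{-1}(A) \in \FF_{\beta}$, $\HH^0(A) \in \TT_{\beta}$ and no other cohomology sheaves. Writing $\ch^{\beta} = e^{-\beta H} \cdot \ch$, put
\[
d_{\beta}(A) = H^2 \cdot \ch_1^{\beta}(A), \qquad
\nu_{\alpha, \beta}(A) = \frac{H \cdot \ch_2^{\beta}(A) - \frac{\alpha^2}{2} H^3 \cdot \ch_0(A)}{d_{\beta}(A)},
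\]
where $\nu_{\alpha, \beta}(A) = +\infty$ if $d_{\beta}(A) = 0$. A torsion sheaf has $d_{\beta} \geq 0$, and a sheaf of positive rank has $d_{\beta} = (\mu - \beta) H^3 \cdot \ch_0$. Hence
\begin{equation}
\label{eq:positive}
d_{\beta} \geq 0 \text{ on } \Coh^{\beta}(X), \qquad d_{\beta} > 0 \text{ on sheaves of positive rank in } \TT_{\beta}.
\end{equation}

\begin{defn}
A nonzero object $A \in \Coh^{\beta}(X)$ is $\nu_{\alpha, \beta}$-\textit{stable} if $\nu_{\alpha, \beta}(F) < \nu_{\alpha, \beta}(G)$ for every exact sequence $0 \to F \to A \to G \to 0$ in $\Coh^{\beta}(X)$ with $F, G \neq 0$. It is $\nu_{\alpha, \beta}$-\textit{semistable} if this holds with $\leq$ in place of $<$.
\end{defn}

Semistability is phrased in \cite{Sch17} as $\nu_{\alpha, \beta}(F) \leq \nu_{\alpha, \beta}(A)$. A stable object satisfies this as well, since $\nu_{\alpha, \beta}(A)$ always lies weakly between $\nu_{\alpha, \beta}(F)$ and $\nu_{\alpha, \beta}(G)$ by the weak see-saw property \cite[Section 3.2]{BMT14}. The conjecture concerns the two quadratic forms
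\begin{align*}
\Delta &= (H^2 \cdot \ch_1)^2 - 2 (H^3 \cdot \ch_0)(H \cdot \ch_2), \\
Q_{\alpha, \beta} &= \alpha^2 \Delta + 4 (H \cdot \ch_2^{\beta})^2 - 6 (H^2 \cdot \ch_1^{\beta}) \ch_3^{\beta}.
\end{align*}

\begin{conj}[\cite{BMT14, BMS16}]
\label{conj:bmt}
If $A \in \Coh^{\beta}(X)$ is $\nu_{\alpha, \beta}$-semistable, then $Q_{\alpha, \beta}(A) \geq 0$.
\end{conj}

\section{Counterexample}

Now let $X$ be the blow up of $\P^3$ at a point, $E$ the exceptional divisor and $L$ the pullback of a plane, so that $L^3 = E^3 = 1$ and $L \cdot E = 0$. As in \cite{Sch17}, the polarization is $H = -K_X/2 = 2L - E$. It satisfies $H^3 = 7$, $H^2 \cdot L = 4$ and $H \cdot L^2 = 2$. The following is Schmidt's theorem \cite[Theorem 3.1]{Sch17}, with explicit parameters.

\begin{thm}
\label{thm:main}
Let $\beta = 3/7$. For every $\alpha > 0$ the line bundle $\OO_X(L)$ is $\nu_{\alpha, \beta}$-stable and
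\[
Q_{\alpha, \beta}(\OO_X(L)) = 2\alpha^2 - \frac{3}{49}.
\]
In particular, Conjecture \ref{conj:bmt} fails for $\OO_X(L)$ at $(\alpha, \beta) = (1/7, 3/7)$.
\end{thm}

\begin{proof}
The sheaf $\OO_X(L)$ lies in $\TT_{\beta}$, because its slope is $4/7$ and its proper quotients are torsion. The additive function $d_{\beta} = H^2 \cdot \ch_1 - 3 \ch_0$ is integer valued, and $d_{\beta}(\OO_X(L)) = 1$.

Let $0 \to F \to \OO_X(L) \to G \to 0$ be exact in $\Coh^{\beta}(X)$ with $F, G \neq 0$. As $\HH^{-1}(F)$ injects into $\HH^{-1}(\OO_X(L)) = 0$, the object $F$ is a sheaf in $\TT_{\beta}$. It has a nonzero map to a line bundle, so its rank is positive. By \eqref{eq:positive} we get $d_{\beta}(F) \geq 1$ and $d_{\beta}(G) \geq 0$. These two numbers add up to $1$, so $d_{\beta}(G) = 0$ and $\nu_{\alpha, \beta}(F) < +\infty = \nu_{\alpha, \beta}(G)$. This proves stability.

Finally, $\Delta(\OO_X(L)) = 16 - 14 = 2$ and $L - \beta H = (L + 3E)/7$. From $H \cdot (L + 3E)^2 = -7$ and $(L + 3E)^3 = 28$ we obtain
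\[
Q_{\alpha, \beta}(\OO_X(L)) = 2\alpha^2 + \left(\frac{-7}{7^2}\right)^2 - \frac{28}{7^3} = 2\alpha^2 - \frac{3}{49}. \qedhere
\]
\end{proof}

\begin{rmk}
The same proof works on the blow up of any smooth projective threefold at a point. Let $L$ be the pullback of an ample divisor, put $a = L^3$, and let $m \geq 2$ be any integer for which $H = mL - E$ is ample. For $\beta = (m^2 a - 1)/(m^3 a - 1)$ the function $d_{\beta}$ is integer valued and $d_{\beta}(\OO(L)) = 1$, so $\OO(L)$ is $\nu_{\alpha, \beta}$-stable for all $\alpha > 0$. Expanding the definition gives
\[
Q_{\alpha, \beta}(\OO(L)) = a(m\alpha^2 + m\beta^2 - \beta),
\]
which is negative for small $\alpha$ since $0 < \beta < 1/m$. The failure of the conjecture on these blow ups was proved for $m \gg 0$ in \cite{MS19}, using $\OO_E$.
\end{rmk}

\end{document}
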